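\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Gini}{Gini}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Landscape-Dependent Guarantees for QUBO and Higher-Order Feature Selection in Financial Risk Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feature selection for fraud and default detection is often posed as a QUBO and passed to a classical or quantum solver. Recent benchmarks find that a certified optimum can yield a poor classifier, and that the value of the solver depends on the dataset. We determine how much such an objective can guarantee, and construct objectives that reach the limit. For each degree $d$ we give a polynomial, with one binary variable per feature, whose optimum retains a fraction
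\[
\rho_d(\kappa)=\tanh^2\!\big(d\,\artanh \kappa^{-1/2}\big)
\]
of the $R^2$ of the best subset, where $\kappa$ is a condition number of the feature correlations. For even $d$ only the best subset needs to be well conditioned, so the candidate pool may contain duplicates. The QUBO case gives $4\kappa/(\kappa+1)^2$. In contrast, none of the thirteen methods benchmarked by Sahoo and Griffin can guarantee more than $1/\kappa$ on any solver, which sorting the features already achieves. For every even $d$, the constant $\rho_d$ is optimal among methods that relate the label to at most $d$ features at a time through sign-invariant statistics. For every $d$, it is the best relative accuracy of any degree-$d$ polynomial. The objective value of a solver's output is a distribution-free lower bound on attainable F1 and Gini, and for Gaussian classes the optimum retains a fraction $\sqrt{\rho_d}$ of the best Gini. The results are theoretical, and we report no new benchmark scores.
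\end{abstract}

\section{Introduction}
\label{sec:intro}

A risk model can usually afford only $k$ of its $n$ candidate inputs. The usual way to hand this choice to an annealer or a photonic device is a Quadratic Unconstrained Binary Optimization (QUBO) problem,
\begin{equation}
\min_{x\in\{0,1\}^n,\ \sum_i x_i=k}\ -\sum_i r_ix_i+\alpha\sum_{i<j}D_{ij}x_ix_j ,
\label{eq:standard}
\end{equation}
in which $r_i$ measures the relevance of feature $i$ and $D_{ij}$ the redundancy of a pair.

Sahoo and Griffin \cite{sahoo} compared thirteen methods on three solvers, using the ULB fraud data and the AmEx default data. They found that optimality and predictive quality can come apart. On AmEx at $k{=}25$, the certified optimum of a distance-correlation QUBO gave F1 $=0.422$, while a stochastic solver averaged $0.746$ on the same objective. They also found that the importance of solver and method varies with the structure of the dataset. Wu et al.~\cite{wu} have since reported, on a larger fraud problem, that better objective values brought no measurable gain in the model. These studies leave two questions open. Is there an objective whose optimum provably predicts well? If so, how strong can the guarantee be, and which property of the data controls it?

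Our answer has four parts. First, we construct an objective of each degree $d$ that is within the factor $\rho_d(\kappa)$ of the best-subset $R^2$. For $d=2$ it has the form of Eq.~\ref{eq:standard}, and only the coefficients change. Second, we convert this into guarantees on F1 and Gini. Third, we prove that the existing relevance-redundancy methods cannot guarantee more than $1/\kappa$. The new QUBO beats this ceiling for every $\kappa>1$: at $\kappa=4$ the guarantee rises from $0.25$ to $0.64$, and to $0.95$ at degree four. Fourth, we prove matching limits, which show that our constants cannot be improved.

Section~\ref{sec:related} covers earlier work, and Section~\ref{sec:model} defines the data models and metrics. The objectives are built in Section~\ref{sec:methods} and analyzed in Section~\ref{sec:results}. Section~\ref{sec:discussion} returns to the two financial datasets and lists limitations, and Section~\ref{sec:conclusion} summarizes. The two longer proofs are in the appendices.

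\section{Related Work}
\label{sec:related}

\subsection{QUBO and Higher-Order Feature Selection}
Eq.~\ref{eq:standard} descends from the mRMR criterion \cite{peng}. Milne et al.~\cite{milne} use it with correlations, M\"ucke et al.~\cite{mucke} with mutual information (MI), and Liu et al.~\cite{liu} with Fisher scores and absolute covariances. Flores-Garrig\'os et al.~\cite{flores} and Sahoo and Griffin \cite{sahoo} add cubic terms computed from triples of features. In all of these the label enters one feature at a time. Nguyen et al.~\cite{nguyen} use conditional MI, which relates the label to two features. Wu et al.~\cite{wu} certify the objective value with a semidefinite relaxation. We know of no downstream approximation ratio for any of these objectives.

The closest construction is that of Desu et al.~\cite{desu}. They replace the inverse in least squares by a first-order Neumann series and obtain a quartic polynomial in the selection variables, which they evaluate experimentally. The idea of a polynomial surrogate for the inverse is therefore not ours. We find the optimal surrogate of each degree, including a quadratic one, and prove guarantees and limits for it. Hall's correlation-based merit \cite{hall} is an earlier criterion that, like our QUBO, scores a subset by one fixed linear combination of its features.

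\subsection{Guarantees for Subset Selection}
Let $\lambda_{\min}(k)$ and $\lambda_{\max}(k)$ be the extreme eigenvalues over all $k\times k$ principal submatrices of the correlation matrix. Das and Kempe \cite{daskempe} show that sorting by absolute correlation with the target attains a fraction $\lambda_{\min}(k)/\lambda_{\max}(k)$ of the best $R^2$. This is the case $d=1$ of our guarantee. They also show that forward regression attains $1-e^{-\gamma}$, where the submodularity ratio $\gamma$ is at least $\lambda_{\min}(2k)$; Bian et al.~\cite{bian} refine this using curvature. Mixed-integer programming solves the problem exactly, with continuous weights as additional variables \cite{bertsimas}. Downie et al.~\cite{downie} study submodular maximization when only the values of small sets are known. Our limit theorem addresses a similar restriction for $R^2$, which is not submodular.

\subsection{Polynomial Approximation}
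Several of our tools are classical. Chebyshev residual polynomials and the Kantorovich constant $4\kappa/(\kappa+1)^2$ come from the analysis of iterative linear solvers \cite{saad}. Bounds on $u^\top C^{-1}u$ through quadrature and tridiagonal matrices are developed in \cite{golub}. Symmetrization followed by Markov's inequality is the standard method for lower bounds on degree \cite{minsky,nisan}.

\section{Data Models and Evaluation}
\label{sec:model}

\subsection{The Value of a Subset}
Let $X\in\mathbb{R}^n$ be the features and $Y\in\{0,1\}$ the label, with $p=\Pr(Y=1)\in(0,1)$. Let $C$ be a positive semidefinite matrix with unit diagonal, and let $u$ lie in its range. Write $C_S$ and $u_S$ for their restrictions to a subset $S$. The \emph{value} of $S$ is
\begin{equation}
f(S)=\max_{w\in\mathbb{R}^S}\big\{2w^\top u_S-w^\top C_Sw\big\}=u_S^\top C_S^{+}u_S ,
\label{eq:value}
\end{equation}
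where $C_S^+$ is the pseudoinverse. The first expression shows that $f$ is monotone in $S$. Hence $f(S)$ is finite, and $u_S$ lies in the range of $C_S$. We use $f$ in two settings.

\textbf{Least-squares setting.} The distribution is arbitrary, with finite nonzero variances. Here $C$ is the correlation matrix of $X$, and $u_i$ is the correlation of $X_i$ with $Y$. Then $f(S)$ is the $R^2$ of the regression of $Y$ on $X_S$. The empirical distribution of a training set is a special case.

Our hard instances in this setting use the \emph{threshold model}. The pair $(X,Z)$ is centered Gaussian with $\Cov(X)=C\succ0$ and $\Var Z=1$, and $Y=1$ when $Z$ exceeds its upper $p$-quantile. The vector $u$ is then a fixed positive multiple of $\Cov(X,Z)$. Every sufficiently small $u$ can thus be realized, and the law of $X$ does not depend on $u$.

\textbf{Binormal setting.} Given $Y=y$, the features have law $N\big((y-\tfrac12)u,\,C\big)$. Then $f(S)$ is the squared Mahalanobis distance between the classes.

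\subsection{Evaluation Metrics}
The \textbf{F1 score} of a rule that flags an event $A$ is $2\E[Y1_A]/(p+\Pr(A))$. The \textbf{Gini coefficient} of a score is $2\,\mathrm{AUC}-1$, with ties counted as one half. We write $\Gini(S)$ for the largest Gini of any score computed from $X_S$.

In the binormal setting the Neyman--Pearson lemma shows that the linear score with weights $C_S^+u_S$ is optimal. Its difference between an independent positive and negative case has law $N(f(S),2f(S))$, so
\begin{equation}
\Gini(S)=\erf\!\big(\tfrac12\sqrt{f(S)}\big).
\label{eq:gini}
\end{equation}

\subsection{The Order of a Method}
\label{sec:order}
A \emph{method} is a possibly randomized rule that maps a data distribution to a subset of at most $k$ features. It includes both the objective and the solver, and its running time is unrestricted.

Reversing the sign of a feature does not change its usefulness. We therefore say that two distributions \emph{agree on $I$} if the laws of $(X_I,Y)$ coincide after reversing the signs of some features in $I$. A method has \emph{order $d$} if its output has the same law on any two distributions that
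\begin{itemize}
\item agree on every $I$ with $|I|\le d$, and
\item have the same law of $X$ (in the binormal setting, the same $C$).
\end{itemize}
Such a method may use any property of the features alone, together with any sign-invariant statistic of the label and at most $d$ features.

In the least-squares setting, all thirteen methods of \cite{sahoo} have order one. They see the label only through the absolute correlation, MI or distance correlation of a single feature with it. Their graph, community and cubic terms add only properties of $X$. The objectives of \cite{peng,milne,mucke,liu,flores,wu} also have order one, and that of \cite{nguyen} has order two. These statements assume that hyperparameters are not tuned by training classifiers on candidate subsets.

\section{Methods}
\label{sec:methods}

The design principle is \emph{one-sided approximation}. The objective should never overrate a subset, and it should be accurate on well-conditioned subsets. A solver then cannot profit from errors in the objective, however thoroughly it searches.

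\subsection{The Chebyshev Objective}
Fix a degree $d\ge1$ and an interval $[a,b]$ with $0<a<b$. Put $\kappa=b/a$ and $\sigma=(\kappa+1)/(\kappa-1)$. With $T_d$ the Chebyshev polynomial of the first kind, define
\begin{equation}
q(\lambda)=\frac{1+T_d\!\left(\frac{a+b-2\lambda}{b-a}\right)}{1+T_d(\sigma)},\qquad
P(\lambda)=\frac{1-q(\lambda)}{\lambda},\qquad
H_d(S)=u_S^\top P(C_S)\,u_S .
\label{eq:objective}
\end{equation}
Since $q(0)=1$, $P$ is a polynomial of degree $d-1$. If $x$ is the indicator vector of $S$, then
\[
u_S^\top C_S^{\,j}u_S=\sum_{i_0,\dots,i_j}u_{i_0}C_{i_0i_1}\cdots C_{i_{j-1}i_j}u_{i_j}\;x_{i_0}\cdots x_{i_j}.
\]
So $H_d$ is a polynomial of degree at most $d$ in $x$, with no auxiliary variables. Each coefficient involves at most $d$ features and is unchanged by sign reversals. Maximizing $H_d$ is therefore a method of order $d$.

Write $\sigma=\cosh\theta$. Then $\tanh^2(\theta/2)=1/\kappa$ and $T_d(\sigma)=\cosh d\theta$, which gives
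\begin{equation}
\rho_d(\kappa)=\tanh^2\frac{d\theta}{2}=\frac{T_d(\sigma)-1}{T_d(\sigma)+1}.
\label{eq:rho}
\end{equation}
We set $\rho_d(1)=1$.

\subsection{Low-Degree Cases}
\textbf{Degree one} gives $H_1(S)=\sum_{i\in S}u_i^2/b$, which is maximized by sorting.

\textbf{Degree two} gives $q(\lambda)=(1-\tau\lambda)^2$ with $\tau=2/(a+b)$, and
\begin{equation}
H_2(x)=\tau(2-\tau)\sum_iu_i^2x_i-2\tau^2\sum_{i<j}u_iu_jC_{ij}\,x_ix_j .
\label{eq:qubo}
\end{equation}
For $\tau<2$ this is Eq.~\ref{eq:standard} with
\[
r_i=u_i^2,\qquad D_{ij}=u_iu_jC_{ij},\qquad \alpha=\frac{2}{a+b-1}.
\]
The redundancy now scales with the signal, and it has a sign. A pair whose correlation cancels noise is rewarded.

\textbf{Degree three} gives $q(\lambda)=(1-\lambda/b)\big(1-4\lambda/(3a+b)\big)^2$. The objective has the same degree and number of variables as the cubic objective run on Dirac-3 in \cite{sahoo}.

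\section{Results}
\label{sec:results}

Table~\ref{tab:main} summarizes the guarantees. We prove them first, translate them into F1 and Gini, and then show that they are optimal.

\begin{table}[htbp]
\caption{Guaranteed fraction of the best-subset $R^2$. The numbers are values of the formulas, not measurements. $^\dagger$The bound that the proof of Theorem~\ref{thm:main} gives for the objective of \cite{desu}, where $q(\lambda)=(1-\tau\lambda)^4$, with the best $\tau$.}
\label{tab:main}
\centering
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcccc}
\toprule
\textbf{Method} & \textbf{Guarantee} & $\kappa{=}2$ & $\kappa{=}4$ & $\kappa{=}9$ & $\kappa{=}25$\\
\midrule
\multicolumn{6}{l}{\textit{Earlier methods}}\\
Sorting \cite{daskempe} & $1/\kappa$ & 0.500 & 0.250 & 0.111 & 0.040\\
Any method of \cite{sahoo,wu,liu,flores} & at most $1/\kappa$ (Theorem~\ref{thm:order}) & 0.500 & 0.250 & 0.111 & 0.040\\
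Neumann quartic$^\dagger$ & $1-(\kappa-1)^4/(\kappa+1)^4$ & 0.988 & 0.870 & 0.590 & 0.274\\
\midrule
\multicolumn{6}{l}{\textit{This paper}}\\
$H_2$ (QUBO) & $4\kappa/(\kappa+1)^2$ & 0.889 & 0.640 & 0.360 & 0.148\\
$H_3$ (cubic) & $(3\kappa+1)^2/\big(\kappa(\kappa+3)^2\big)$ & 0.980 & 0.862 & 0.605 & 0.295\\
$H_4$ (quartic) & $16\kappa(\kappa+1)^2/(\kappa^2+6\kappa+1)^2$ & 0.997 & 0.952 & 0.779 & 0.449\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Downstream Guarantee}
Let $\mathcal{F}$ be any family of feasible subsets. It may encode a budget, feature costs or community quotas.

\begin{theorem}
\label{thm:main}
If $d$ is odd, assume that no $C_S$ with $S\in\mathcal{F}$ has an eigenvalue above $b$. If $d$ is even, assume nothing. Then:
\begin{enumerate}
\item[(i)] $H_d(S)\le f(S)$ for every $S\in\mathcal{F}$;
\item[(ii)] $H_d(S^*)\ge\rho_d(\kappa)f(S^*)$ whenever the eigenvalues of $C_{S^*}$ lie in $[a,b]$.
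\end{enumerate}
Consequently, if $\hat S\in\mathcal{F}$ is within $\Delta$ of the maximum of $H_d$ over $\mathcal{F}$, then for every $S^*\in\mathcal{F}$ as in (ii),
\begin{equation}
f(\hat S)\ \ge\ H_d(\hat S)\ \ge\ \rho_d(\kappa)\,f(S^*)-\Delta .
\label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
Expand $u_S$ in orthonormal eigenvectors of $C_S$, with coefficients $c_\ell$ and eigenvalues $\lambda_\ell$. Only positive eigenvalues occur, because $u_S$ is in the range of $C_S$. Then
\[
f(S)=\sum_\ell\frac{c_\ell^2}{\lambda_\ell},\qquad
f(S)-H_d(S)=\sum_\ell\frac{c_\ell^2}{\lambda_\ell}\,q(\lambda_\ell).
\]
Put $y=(a+b-2\lambda)/(b-a)$. For even $d$, $T_d(y)\ge-1$ for all real $y$. For odd $d$ this holds when $y\ge-1$, that is, when $\lambda\le b$. In both cases $q(\lambda_\ell)\ge0$, which proves (i). For $\lambda\in[a,b]$ we have $|y|\le1$, so $q(\lambda)\le2/(1+T_d(\sigma))=1-\rho_d(\kappa)$. This proves (ii). Eq.~\ref{eq:main} follows from $H_d(\hat S)\ge H_d(S^*)-\Delta$.
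\end{proof}

\textbf{Every sample carries its own certificate.} Part (i) does not require optimality, so it applies to each output of a stochastic device. A solver that misses the optimum by $\Delta$ weakens the guarantee by at most $\Delta$.

\textbf{The budget can be imposed by a fixed penalty.} For even $d$ in the least-squares setting, $H_d\le1$ on all subsets, while $H_d(S^*)\ge0$. If $|S^*|=k$, subtracting $\Lambda(\sum_ix_i-k)^2$ with any $\Lambda>1$ makes every maximizer have size $k$.

\textbf{The QUBO does not need the interval in advance.} A short sweep over $\tau$ competes with all subsets at once. Write $\kappa(S)$ for the condition number of $C_S$.

\begin{corollary}
\label{cor:sweep}
Let the sets in $\mathcal{F}$ be nonempty and of size at most $k$, where $k\ge2$, and let $\varepsilon>0$. Maximize Eq.~\ref{eq:qubo} over $\mathcal{F}$ for each $\tau=2(1+\varepsilon)^{-j}$ with $0\le j\le\lceil\log_{1+\varepsilon}k\rceil$. Let $\hat S$ be the solution with the largest objective value. Then, on every dataset,
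\[
f(\hat S)\ \ge\ \frac1{1+\varepsilon}\ \max_{S\in\mathcal{F},\ C_S\succ0}\ \frac{4\kappa(S)}{(\kappa(S)+1)^2}\,f(S).
\]
\end{corollary}

\begin{proof}
The objective is $h_\tau(S)=2\tau\|u_S\|^2-\tau^2u_S^\top C_Su_S$. Taking $w=\tau u_S$ in Eq.~\ref{eq:value} shows that $h_\tau\le f$. Fix $S$, let $a\le b$ be the extreme eigenvalues of $C_S$, and put $\tau_S=2/(a+b)$. Theorem~\ref{thm:main}(ii) gives $h_{\tau_S}(S)\ge\rho_2(\kappa(S))f(S)$; if $a=b$, then $C_S=I$ and this is an equality. The unit diagonal gives $1\le a+b\le k$, so the grid contains a point $\omega\tau_S$ with $1/(1+\varepsilon)\le\omega\le1$. Since $h_\tau(S)$ is concave in $\tau$ and vanishes at zero, $h_{\omega\tau_S}(S)\ge\omega h_{\tau_S}(S)$.
\end{proof}

\subsection{F1 and Gini}

\begin{corollary}
\label{cor:metrics}
Let $\hat S$ and $S^*$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] In the least-squares setting, some nondecreasing function $\eta$ of the least-squares score on $\hat S$ satisfies
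\[
\Gini(\eta)\ge H_d(\hat S),\qquad \sup_{t}\ \mathrm{F1}(\eta>t)\ge p+(1-p)H_d(\hat S).
\]
\item[(ii)] In the binormal setting with $\Delta=0$, $\Gini(\hat S)\ge\sqrt{\rho_d(\kappa)}\,\Gini(S^*)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $s$ be the least-squares prediction of $Y$ from $X_{\hat S}$. Let $\eta$ be its isotonic calibration, that is, the $L^2$ projection of $Y$ onto the closed convex cone of nondecreasing functions of $s$. For bounded Lipschitz $\psi$ and small $|\varepsilon|$, the variable $\eta+\varepsilon\psi(\eta)$ lies in the cone. Hence $\E[(Y-\eta)\psi(\eta)]=0$, so $\E[Y\mid\eta]=\eta$ and $0\le\eta\le1$. Since $s$ also lies in the cone,
\[
\Var\eta=p(1-p)-\E(Y-\eta)^2\ \ge\ p(1-p)-\E(Y-s)^2=p(1-p)f(\hat S).
\]
Let $\eta'$ be an independent copy of $\eta$. By calibration and symmetry,
\[
p(1-p)\Gini(\eta)=\E\big[\eta(1-\eta')\operatorname{sgn}(\eta-\eta')\big]=\tfrac12\E|\eta-\eta'|\ \ge\ \tfrac12\E(\eta-\eta')^2=\Var\eta .
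\]
Let $F$ be the supremum of F1 over thresholds, and consider the threshold $F/2$, a choice known from \cite{lipton}. For $A=\{\eta>F/2\}$ we have $2\E[\eta1_A]\le F(p+\Pr(A))$, which says $\E(\eta-F/2)_+\le Fp/2$. Taking expectations in $\eta^2\le\eta F/2+(\eta-F/2)_+$ gives $p^2+\Var\eta\le Fp$. Both claims now follow from $f(\hat S)\ge H_d(\hat S)$.

(ii) The function $\erf$ is increasing and concave on $[0,\infty)$ and vanishes at zero. So $\erf(\omega z)\ge\omega\erf(z)$ for $0\le\omega\le1$ and $z\ge0$. Apply this to Eqs.~\ref{eq:gini} and~\ref{eq:main} with $\omega=\sqrt{\rho_d(\kappa)}$.
\end{proof}

\subsection{Limits for Every Method and Solver}

The next theorem applies to arbitrary objectives and to solvers of unlimited power.

\begin{theorem}
\label{thm:order}
Let $d=1$ or let $d$ be even, and let $\kappa>1$ and $\varepsilon>0$. There are $n$, $k$ and an interval $[a,b]$ with $b/a=\kappa$ such that the following holds in either setting. For every method of order $d$ there is a distribution in which all $k$-subsets have their eigenvalues in $[a,b]$, and the output $\hat S$ satisfies
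\[
\E f(\hat S)\le\big(\rho_d(\kappa)+\varepsilon\big)\max_{|S|=k}f(S),\qquad
\E\Gini(\hat S)\le\big(\sqrt{\rho_d(\kappa)}+\varepsilon\big)\max_{|S|=k}\Gini(S).
\]
\end{theorem}

The proof is in Appendix~\ref{app:order}. For even $d$ it hides one useful group of features among many useless groups. The groups can be told apart only by relating $d+1$ features to the label at once.

\textbf{The existing methods cannot guarantee more than sorting.} They have order one (Section~\ref{sec:order}), so their ceiling is $\rho_1=1/\kappa$. Graph structure and cubic terms do not raise the ceiling when they are computed without the label.

\textbf{Eq.~\ref{eq:qubo} is an optimal pairwise objective.} It exceeds that ceiling by the factor $(2\kappa/(\kappa+1))^2$, which tends to four. No method of order two has a better guarantee, whatever dependence measure it uses.

\subsection{Limits for Every Polynomial}

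One may instead let the coefficients depend on the whole distribution, and ask how accurately a degree-$d$ polynomial can track $f$. A simple example settles this for all $d$.

The \emph{two-block instance} has $k\ge2$ signal features and $k$ noise features. The signal features have $u_i=\delta>0$ and common correlation $c$, where
\begin{equation}
c=\frac{\kappa-1}{\kappa+k-1},\qquad a=1-c,\qquad b=a+ck=\kappa a .
\label{eq:equi}
\end{equation}
The noise features have $u_i=0$ and are independent of each other and of everything else. The eigenvalues of $C$ are $a$, $1$ and $b$. On $s\ge1$ signal features the all-ones vector is an eigenvector with eigenvalue $a+cs$. A subset with $s$ signal features therefore has value
\begin{equation}
f(S)=\frac{\delta^2s}{a+cs}.
\label{eq:block}
\end{equation}

\begin{theorem}
\label{thm:poly}
Let $d\ge1$ and $k>2d^2$. Let $h$ be any polynomial of degree at most $d$ in $x$ such that $\rho f(S)\le h(S)\le f(S)$ for all $k$-subsets of the two-block instance. Then $\rho\le\rho_d(\kappa)+2d^2/k$.
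\end{theorem}

The proof is in Appendix~\ref{app:poly}. Together with Theorem~\ref{thm:main}, it determines the degree that a landscape demands. Relative accuracy $1-\varepsilon$ is attainable for all budgets and all $C$ of condition number $\kappa$ if and only if
\begin{equation}
d\ \ge\ \frac{\arcosh\varepsilon^{-1/2}}{\artanh\kappa^{-1/2}} .
\label{eq:degree}
\end{equation}
For large $\kappa$ and small $\varepsilon$ the right side is about $\tfrac12\sqrt\kappa\,\ln(4/\varepsilon)$.

\subsection{Standard QUBO and Boson Sampling}

The ceiling $1/\kappa$ need not be reached. The exact optimum of Eq.~\ref{eq:standard} can be far worse than a random subset.

\begin{proposition}
\label{prop:random}
Realize the two-block instance in the threshold model and fix $\alpha>0$. Let $r_i$ and $D_{ij}$ each be absolute Pearson correlation, absolute Spearman correlation, MI or distance correlation, without rescaling. For all small $\delta$, every optimum of Eq.~\ref{eq:standard} has at most a fraction $\kappa/k$ of the best value. A uniformly random $k$-subset has at least half of the best value in expectation.
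\end{proposition}

\begin{proof}
The redundancy is a constant $D>0$ on signal pairs, independent of $\delta$, and is zero on all other pairs. The relevances tend to zero with $\delta$. Once $\sum_ir_i<\alpha D$, the all-noise subset beats every subset with two or more signal features. An optimum therefore has value at most $\delta^2$ by Eq.~\ref{eq:block}, while the best value is $\delta^2k/b\ge\delta^2k/\kappa$. A random subset has $\E s=k/2$, and $f(S)\ge\delta^2s/b$.
\end{proof}

The boson sampler of \cite{sahoo} can be analyzed exactly. As specified there, it draws a triple $S$ with probability proportional to $|\operatorname{perm}(A_S)|^2$, where $A_{ij}=\sqrt{r_ir_j}$ and $r_i$ is the MI of feature $i$ with the label. It then ranks features by frequency. We read $A_S$ as the principal submatrix.

\begin{proposition}
\label{prop:boson}
If $n\ge4$ and all $r_i>0$, feature $i$ is sampled with higher probability than feature $j$ if and only if $r_i>r_j$.
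\end{proposition}

\begin{proof}
Each of the six terms of the permanent equals $\prod_{i\in S}r_i$, so $\Pr(S)\propto\prod_{i\in S}r_i^2$. Triples containing both $i$ and $j$ cancel in $\Pr(i\in S)-\Pr(j\in S)$. What remains is a positive multiple of $(r_i^2-r_j^2)\sum r_\ell^2r_m^2$, where the sum is over pairs $\{\ell,m\}$ disjoint from $\{i,j\}$.
\end{proof}

This is the familiar monotonicity of conditional Poisson sampling \cite{chen}. In the limit of many samples, and up to ties, the specified sampler returns the $k$ features with the largest MI.

\section{Discussion}
\label{sec:discussion}

\subsection{When a Solver Can Help}
Sahoo and Griffin conclude that specialized solvers are most valuable when features are few and nearly uncorrelated. For $R^2$ and binormal Gini, our results separate two effects. On uncorrelated features the choice of subset may matter a great deal, but sorting finds the best one. Optimization can improve on sorting only when $\kappa>1$, and the degree needed to capture the improvement grows like $\sqrt\kappa$.

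A modest degree also suffices to pass the spectral guarantee for forward regression. Take $a=\lambda_{\min}(k)>0$, $b=\lambda_{\max}(k)$ and $d^2\ge2b$. From $\artanh z\ge z$ and $\tanh^2z\ge z^2/(1+z^2)$ we get
\[
\rho_d(\kappa)\ \ge\ \frac{d^2}{d^2+\kappa}\ \ge\ \frac{2a}{1+2a}\ >\ 1-e^{-a}\ \ge\ 1-e^{-\lambda_{\min}(2k)} ,
\]
where the strict inequality uses $e^a<1+2a$ on $(0,1]$. This compares guarantees only. Forward regression runs in polynomial time, and we claim no such bound for maximizing $H_d$.

\subsection{The Two Financial Datasets}
\textbf{ULB.} The components V1--V28 are uncorrelated. Eq.~\ref{eq:qubo} with $\tau=1$, maximized over all 30 features, therefore has $R^2$ at least that of the best $k$ components. The best result at $k{=}5$ in \cite{sahoo} came from the boson sampler. Proposition~\ref{prop:boson} shows that its specification contains no joint effect beyond MI ranking, so that ranking is the baseline against which to check it.

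\textbf{AmEx.} The data contain pairs with absolute correlation above $0.95$ \cite{sahoo}. One such pair forces $\lambda_{\min}(k)<0.05$ for all $k\ge2$, which puts both spectral guarantees of \cite{daskempe} below $0.05$. Corollary~\ref{cor:sweep} is unaffected by such pairs unless the reference subset contains one. Proposition~\ref{prop:random} gives a mechanism by which a noisy solver can beat a certified optimum, although it does not prove that this mechanism caused the gap observed on AmEx.

\subsection{Limitations}
First, we ran no experiments and do not claim to exceed the XGBoost scores of \cite{sahoo}. Our relative guarantees concern $R^2$ and binormal Gini, and signal that is invisible to correlations is outside their scope. The distribution-free bounds can be conservative. The correlations reported for V10, V12, V14 and V17 certify an F1 of about $0.31$, whereas \cite{sahoo} measures $0.823$ on a five-feature subset containing them.

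Second, moments must be estimated. Suppose that for every feasible $S$ the sample covariance of $(X_S,Y)$ lies between $1-\varepsilon$ and $1+\varepsilon$ times the population covariance. Total and residual variances then obey the same bounds, so the two values of $R^2$ differ by at most $2\varepsilon$. The guarantee on $f(\hat S)$, applied to the sample, transfers to the population with an additive loss of $4\varepsilon$.

Third, for odd $d\ge3$ the exact optimality statement is Theorem~\ref{thm:poly}. For general methods of that order we show only that the best ratio lies between $\rho_d$ and $\rho_{d+1}$.

Fourth, Theorem~\ref{thm:order} is a worst-case statement about methods of bounded order. It does not restrict wrappers, forward regression or formulations that optimize signed regression weights.

\section{Conclusion}
\label{sec:conclusion}

The gap between a certified optimum and a good feature subset can be controlled by the choice of objective. Existing relevance-redundancy objectives guarantee no more than sorting, on any solver. Using relevance $u_i^2$ and signed redundancy $u_iu_jC_{ij}$ raises the guarantee to $4\kappa/(\kappa+1)^2$ with no extra variables, and no pairwise method does better. At degree $d$ the guarantee is $\tanh^2(d\,\artanh\kappa^{-1/2})$, which quantifies what native higher-order terms can buy. It remains to determine the exact ratio for odd orders and to test these objectives on hardware.

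\appendix
\section*{Appendices}

Appendix~\ref{app:order} proves the limit for methods of bounded order, and Appendix~\ref{app:poly} proves the limit for polynomials.

\section{Proof of Theorem~\ref{thm:order}}
\label{app:order}

In each case we fix one matrix $C\succ0$ and a finite family of vectors $u$, scaled by a small $\delta>0$. We realize them in the threshold model or the binormal model. In both models the law of $(X_I,Y)$ is determined by $(C_I,u_I)$, and reversing signs by a diagonal $\pm1$ matrix $R$ replaces this pair by $(RC_IR,Ru_I)$. We show that all members of the family agree on every $I$ with $|I|\le d$. A method of order $d$ then has the same output law on all of them, and we average over the family.

\subsection{Order One}
Let $k$ be even and $n\ge 2k$, and take $a$, $b$, $c$ from Eq.~\ref{eq:equi}. Let $C=aI+c\one\one^\top$ on all $n$ features. Every $k$-subset has eigenvalues $a$ and $b$. For each set $N$ of $k/2$ features, let $u_i=-\delta$ on $N$ and $u_i=\delta$ elsewhere. These distributions agree on every single feature.

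Every subset of size at most $k$ has $f(S)\le\|u_S\|^2/a\le\delta^2k/a$. A $k$-subset containing $N$ attains this bound, because its vector $u_S$ is orthogonal to $\one$. A subset that misses $N$ has $f(S)\le\delta^2k/b$, as in Eq.~\ref{eq:block}.

Choose $N$ uniformly at random. The output $\hat S$ is independent of $N$, so it meets $N$ with probability at most $k^2/(2n)$. For some $N$, therefore,
\[
\E f(\hat S)\le\Big(\frac1\kappa+\frac{k^2}{2n}\Big)\max_{|S|=k}f(S).
\]
Taking $n$ large proves the bound on $f$ for $d=1$.

\subsection{Even Order}
Let $d=2m$ and $t=(\kappa-1)/(\kappa+1)=1/\cosh\theta$. Take $[a,b]=[1-t,1+t]$, so that $b/a=\kappa$.

\paragraph{A tridiagonal matrix.}
Let $M$ be the transition matrix of the reflecting walk on $\{0,\dots,m\}$:
\[
(Mz)_0=z_1,\qquad (Mz)_\ell=\tfrac12(z_{\ell-1}+z_{\ell+1})\quad(0<\ell<m),\qquad (Mz)_m=z_{m-1}.
\]
Put $V=\operatorname{diag}(2^{-1/2},1,\dots,1,2^{-1/2})$ and $J=V(I+tM)V^{-1}$. Then $J$ is symmetric and tridiagonal with unit diagonal. Write $\beta_\ell=J_{\ell-1,\ell}$. If $m=1$, then $\beta_1=t$. Otherwise $\beta_1=\beta_m=t/\sqrt2$ and the other $\beta_\ell$ equal $t/2$. Since $M$ is stochastic, the eigenvalues of $J$ lie in $[1-t,1+t]$.

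Let $J'$ be $J$ without its last row and column. We claim that
\begin{equation}
(J^{-1})_{00}=\frac{\coth m\theta}{\tanh\theta},\qquad
(J'^{-1})_{00}=\frac{\tanh m\theta}{\tanh\theta}.
\label{eq:green}
\end{equation}
A diagonal similarity preserves the diagonal of the inverse, so we may compute with $I+tM$ and its leading block. Let $z_\ell=(-1)^\ell\cosh((m-\ell)\theta)$. Because $t\cosh\theta=1$, entries $1,\dots,m$ of $(I+tM)z$ vanish. Entry $0$ is
\[
\cosh m\theta-t\cosh((m-1)\theta)=\tanh\theta\,\sinh m\theta .
\]
Dividing $z_0$ by this number gives the first identity. For the second, let $z_\ell=(-1)^\ell\sinh((m-\ell)\theta)$. Now $z_m=0$, so deleting the last column has no effect. Entries $1,\dots,m-1$ vanish, and entry $0$ is
\[
\sinh m\theta-t\sinh((m-1)\theta)=\tanh\theta\,\cosh m\theta .
\]
This proves Eq.~\ref{eq:green}. The second quantity in it is $\tanh^2m\theta=\rho_d(\kappa)$ times the first.

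\paragraph{The instances.}
Let $L$ be a power of two and $W$ an $L\times L$ Hadamard matrix. Its normalized columns $w_j=W_{\cdot j}/\sqrt L$ form an orthonormal basis. There are two kinds of feature:
\begin{itemize}
\item \emph{chain features} $(i,\ell)$, for $1\le i\le L$ and layers $0\le\ell\le m-1$;
\item \emph{gate features}, arranged in $L$ groups of $L$ features each.
\end{itemize}
For $1\le\ell\le m-1$, the features $(i,\ell-1)$ and $(i,\ell)$ have correlation $\beta_\ell$. The feature $(i,m-1)$ has correlation $\beta_mW_{ij}/L$ with every gate in group $j$. All other correlations are zero. Thus $n=mL+L^2$, and we set $k=(m+1)L$. In instance $j$, for $1\le j\le L$, the vector $u$ equals $\delta w_j$ on layer $0$ and is zero elsewhere.

For each $j$, consider the $m$ vectors obtained by placing $w_j$ on one layer, together with the normalized indicator of gate group $j$. They span a subspace that is invariant under $C$, and on it $C$ has matrix $J$. The orthogonal complement of these $L$ subspaces consists of the gate vectors that sum to zero in each group, and there $C$ is the identity. The eigenvalues of $C$, and hence of all its principal submatrices, therefore lie in $[a,b]$.

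\paragraph{The instances agree on small sets.}
Join two features by an edge when their correlation is nonzero. A path between two distinct features of layer $0$ must contain two complete chains and a gate, so it has at least $2m+1$ vertices. If $|I|\le2m$, each connected component of the graph induced on $I$ thus contains at most one feature of layer $0$.

Fix two instances $j$ and $j'$. If a component contains $(i,0)$, multiply all its features by $W_{ij}W_{ij'}$, and leave the other components alone. This preserves $C_I$ and carries $u_I$ of instance $j$ to $u_I$ of instance $j'$. So the two instances agree on $I$.

\paragraph{The value of a subset.}
Let $|S|\le k$, and let $\phi_j$ be the fraction of gate group $j$ that lies in $S$. Let $S^+$ be $S$ together with all chain features. In instance $j$, consider again the $m$ copies of $w_j$, now with the normalized indicator of the selected gates of group $j$, which we omit if $\phi_j=0$. Gates of other groups have zero coupling to $w_j$, by orthogonality. These vectors therefore span a subspace that contains $u_{S^+}$ and is invariant under $C_{S^+}$. On it, $C_{S^+}$ has the matrix $J$ with $\beta_m$ replaced by $\beta_m\sqrt{\phi_j}$, or the matrix $J'$ if $\phi_j=0$.

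Maximizing over the gate coordinate in Eq.~\ref{eq:value} gives $f(S)\le f(S^+)=\delta^2G(\phi_j)$, where
\[
G(\phi)=\max_{z\in\mathbb{R}^m}\big\{2z_0-z^\top J'z+\phi\,\beta_m^2z_{m-1}^2\big\},\qquad 0\le\phi\le1 .
\]
As a maximum of nondecreasing affine functions of $\phi$, $G$ is nondecreasing and convex. Also $G(0)=(J'^{-1})_{00}$ and $G(1)=(J^{-1})_{00}$, so Eq.~\ref{eq:green} yields
\[
G(\phi)\le(1-\phi)G(0)+\phi\,G(1)\le\big(\rho_d(\kappa)+\phi\big)G(1).
\]
The chain features and gate group $j$ together form a $k$-subset of value $\delta^2G(1)$, which is the maximum.

\paragraph{Averaging.}
Every output satisfies $\sum_j\phi_j\le k/L=m+1$, and the output law is the same in all instances. Some $j$ therefore has $\E\phi_j\le(m+1)/L$. In that instance,
\[
\E f(\hat S)\le\Big(\rho_d(\kappa)+\frac{m+1}{L}\Big)\max_{|S|=k}f(S).
\]
Taking $L$ large proves the bound on $f$ for even $d$.

\subsection{From Value to Gini}
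In both models, $\Gini(S)=(K+o(1))\sqrt{f(S)}$ as $f(S)\to0$, for a constant $K>0$. In the binormal model this follows from Eq.~\ref{eq:gini}.

In the threshold model both sides vanish if $f(S)=0$. Otherwise let $U$ be $\E[Z\mid X_S]$ scaled to unit variance. Its correlation $\nu$ with $Z$ is a fixed multiple of $\sqrt{f(S)}$. The posterior probability of $Y=1$ is increasing in $U$, so $U$ is an optimal score. With $\Phi$ the standard normal distribution function, $\E[\Phi(U)\mid Y=1]=p/2+(1-p)\mathrm{AUC}$. Hence
\[
\tfrac12p(1-p)\Gini(S)=\Cov\big(\Phi(U),Y\big)=\Cov\Big(\Phi\big(\nu Z/\sqrt{2-\nu^2}\big),\,Y\Big),
\]
where the last step conditions on $Z$. The right side vanishes at $\nu=0$, and its derivative there is $\Cov(Z,Y)/(2\sqrt\pi)>0$. This gives the claimed expansion.

For fixed $n$, all values $f(S)$ tend to zero uniformly as $\delta\to0$. The bound on Gini now follows from $\E\sqrt{f(\hat S)}\le\sqrt{\E f(\hat S)}$, by first taking $n$ or $L$ large and then $\delta$ small. \qed

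\section{Proof of Theorem~\ref{thm:poly}}
\label{app:poly}

We use two classical facts \cite{rivlin}. Let $Q$ have degree at most $d$ and satisfy $|Q|\le B$ on $[a,b]$, where $0<a<b$. Then $|Q'|\le2d^2B/(b-a)$ on $[a,b]$ (Markov's inequality), and $|Q(0)|\le B\,T_d\big((b+a)/(b-a)\big)$ (the extremal property of Chebyshev polynomials).

By scaling we may take $\delta=1$, and we may take $h$ multilinear. For $0\le s\le k$, average $h$ over all subsets with $s$ signal features and $k-s$ noise features. A monomial in $i$ signal variables and $j$ noise variables has average
\[
\frac{\binom si\binom{k-s}j}{\binom ki\binom kj},
\]
which is a polynomial in $s$ of degree $i+j$. The average of $h$ is therefore a polynomial $g(s)$ of degree at most $d$. By Eq.~\ref{eq:block},
\[
\frac{\rho s}{\lambda_s}\le g(s)\le\frac{s}{\lambda_s},\qquad \lambda_s=a+cs .
\]
In particular $g(0)=0$, so $g(s)=s\tilde P(\lambda_s)$ for a polynomial $\tilde P$ of degree at most $d-1$. For $1\le s\le k$ we have $\rho\le\lambda_s\tilde P(\lambda_s)\le1$. The polynomial
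\[
Q(\lambda)=1+\rho-2\lambda\tilde P(\lambda)
\]
thus satisfies $Q(0)=1+\rho$ and $|Q(\lambda_s)|\le1-\rho$ for $1\le s\le k$.

Let $B$ be the maximum of $|Q|$ on $[a,b]$. Every point of this interval lies within $(b-a)/k$ of some $\lambda_s$ with $s\ge1$. Markov's inequality gives $B\le1-\rho+2d^2B/k$. Put $\xi=1-2d^2/k>0$ and $T=T_d(\sigma)\ge1$. Then $\xi B\le1-\rho$, and the extremal property gives $\xi(1+\rho)\le(1-\rho)T$. Rearranging and using Eq.~\ref{eq:rho},
\[
\rho\ \le\ \frac{T-\xi}{T+\xi}\ =\ \rho_d(\kappa)+\frac{2T(1-\xi)}{(T+\xi)(T+1)}\ \le\ \rho_d(\kappa)+\frac{2d^2}{k}.
\]
This completes the proof. \qed

\end{document}
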